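\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\spn}{span}
\numberwithin{equation}{section}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}

\begin{document}

\title[Automatic regularity of convex functions in CC-spaces]
{Automatic regularity of convex functions in Carnot-Carath\'eodory spaces}
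\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether the boundedness assumption can be removed from the first order estimates for functions that are convex along H\"ormander vector fields. An upper bound on one set of positive measure is always enough. No assumption is needed in corank at most one, while in every higher corank generic vector fields admit nonmeasurable convex functions. We also characterize the Carnot groups in which all h-convex functions are continuous. They include all groups of step at most four, but not all groups of step five.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the hypotheses under which convex functions in Carnot-Carath\'eodory spaces are Lipschitz continuous. Let $\cX=\{X_1,\ldots,X_m\}$ be smooth H\"ormander vector fields on $\R^n$, and write $X_\alpha=\sum_i\alpha_iX_i$ for $\alpha\in\R^m$. Following Bardi and Dragoni \cite{BD}, a function $u:\Omega\to\R$ on an open set is \emph{$\cX$-convex} if it is convex along every integral curve in $\Omega$ of every $X_\alpha$. When $\cX$ is a basis of the first layer of a Carnot group, this is the h-convexity studied in \cite{DGN,JLMS}. The function is \emph{h-affine} if both $u$ and $-u$ are h-convex.

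In Euclidean space convexity alone implies local Lipschitz continuity. The same was proved in Heisenberg groups by Balogh and Rickly \cite{BR}, and in groups of step two by Rickly \cite{Ri} and by Sun and Yang \cite{SY}. We recall that the Engel group is also a known case, attributed to Magnani. In arbitrary Carnot groups the known results need a further hypothesis: local boundedness from above in Magnani \cite{Ma}, or measurability in Rickly \cite{Ri}. To our knowledge it has remained open whether such a hypothesis is necessary. Even for h-affine functions, Le Donne, Morbidelli and Rigot \cite[end of Section~2]{LMR} leave open whether local integrability is automatic; h-affine distributions are polynomials by \cite{AL}.

Beyond groups, Lipschitz estimates were obtained in \cite{BD} for locally bounded upper semicontinuous functions, and by Tan \cite{Tan} for a related notion of convexity under a local upper bound. The closest result to ours is due to Magnani and Scienza \cite{MS}. They bound the supremum and the Lipschitz constant of an $\cX$-convex function by its integral mean, provided that the function is \emph{locally bounded from above}. Our first theorem weakens this hypothesis. Here $d$ is the Carnot-Carath\'eodory distance, $B_{x,r}$ are its open balls, and $\int^*$ is the upper Lebesgue integral.

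\begin{The}\label{T:main}
Let $\cX$ be a family of H\"ormander vector fields and let $\Omega\subset\R^n$ be open.
\begin{enumerate}
\item[(i)] Suppose that $\Omega$ is connected. If an $\cX$-convex function on $\Omega$ is bounded above on one measurable set of positive measure, or on one nonmeagre set with the Baire property, then it is locally Lipschitz with respect to $d$ on all of $\Omega$.
\item[(ii)] For each compact $K\subset\Omega$ there are $C,R>0$ such that every $\cX$-convex function $u:\Omega\to\R$ satisfies
\begin{align}
\sup_{B_{x,r}}|u|&\le \frac{C}{|B_{x,2r}|}\int^*_{B_{x,2r}}|u|,\label{est1}\\
|u(y)-u(z)|&\le \frac{d(y,z)}{r}\,\frac{C}{|B_{x,2r}|}\int^*_{B_{x,2r}}|u|\label{est2}
\end{align}
for all $x\in K$, $0<r<R$ and distinct $y,z\in B_{x,r}$.
\end{enumerate}
\end{The}

Part (i) is the counterpart of the theorems of Ostrowski and Mehdi on midpoint convex functions, see \cite{Ku}. It contains Rickly's theorem on measurable functions. It also leaves only two possibilities on a connected set: either $u$ is locally Lipschitz, or $u$ is unbounded above on every set of positive measure. One would like to exclude the second possibility altogether. The next theorem finds the exact corank up to which this can be done.

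\begin{The}\label{T:corank}
Let $\cX=\{X_1,\ldots,X_m\}$ be H\"ormander vector fields on $\R^n$.
\begin{enumerate}
\item[(i)] If $\Omega$ is open and connected, and $\dim\spn\{X_1(x),\ldots,X_m(x)\}\ge n-1$ at some $x\in\Omega$, then every $\cX$-convex function on $\Omega$ is locally Lipschitz. The rank condition always holds when $n\le3$.
\item[(ii)] Let $n\ge m+2$ and let $X_1(x_0),\ldots,X_m(x_0)$ be linearly independent. There is a Euclidean ball $\Omega$ centred at $x_0$ with the following property. For a residual set of $C^\infty$-small perturbations $\cX'$ of $\cX$ supported in $\overline\Omega$, the family $\cX'$ satisfies the H\"ormander condition and \emph{every} function $\Omega\cap\Q^n\to\R$ extends to an $\cX'$-convex function on $\Omega$.
\end{enumerate}
\end{The}

Thus the hypothesis of \cite{MS} is superfluous for all H\"ormander families on $\R^n$ exactly when $n\le3$. Carnot groups are far from generic, and for them we have a complete answer of a different kind.

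\begin{The}\label{T:carnot}
For a Carnot group $\G$ with Lie algebra $\fg=V_1\oplus\cdots\oplus V_s$, the following are equivalent.
\begin{enumerate}
\item[(a)] Every h-convex function on an open subset of $\G$ is locally Lipschitz.
\item[(b)] Every h-affine function on $\G$ is measurable.
\item[(c)] For every $k\ge1$ we have
\begin{equation}\label{star}
V_{k+2}=\spn\big\{[X,[X,Y]]:\ X\in V_1,\ Y\in V_k\big\}.
\end{equation}
\end{enumerate}
\end{The}

\begin{Cor}\label{C:step}
These conditions hold if $s\le4$, and in any step if $[\fg,\fg]$ is abelian. They fail in the free Carnot groups of rank at least $4$ and step at least $5$, of rank $3$ and step at least $6$, and of rank $2$ and step at least $8$.
\end{Cor}

In particular, both questions on Carnot groups mentioned above have a negative answer, and five is the first step in which counterexamples occur.

We now outline the proofs. For Theorem~\ref{T:main} we bound $u(x)$ by the values of $u$ at the ends of $2^n$ broken integral curves issuing from $x$. Pushing large values forward along horizontal lines is in the spirit of \cite{Ri}. A Steinhaus type argument then gives one open set on which $u$ is bounded above. We spread this bound by constructing submanifolds of increasing dimension, as in Krener's proof of accessibility \cite{Kr}. Once $u$ is locally bounded, the estimates themselves come from \cite{MS}. The same construction of submanifolds gives Theorem~\ref{T:corank}(i).

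For Theorem~\ref{T:corank}(ii) we show by transversality that generic integral curves have few mutual intersections. We then extend convex functions through finitely many curves at a time. The bookkeeping is borrowed from Hrushovski's predimension method \cite{Hr}.

The counterexamples in Theorem~\ref{T:carnot} are built from a derivation of the field $\R$, a classical source of irregular solutions of functional equations \cite{Ku}. For the converse, we regard $\fg$ as a Lie algebra over $\Q$ and lift $u$ to a continuous function on $\R\otimes_\Q\fg$. Condition \eqref{star} forces the lift to descend to $\G$.

Section~\ref{S:basic} fixes the notation, and Section~\ref{S:broken} studies broken flows. Section~\ref{S:bound} proves local boundedness. Section~\ref{S:corank} contains the proof of Theorem~\ref{T:corank}, and Section~\ref{S:carnot} treats Carnot groups. In Section~\ref{S:final} we complete the proofs of the remaining statements.

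\section{Notation and basic facts}\label{S:basic}

The vector fields of $\cX$ are smooth on $\R^n$, and together with their iterated commutators they span $\R^n$ at each point. The distance $d(x,y)$ is the infimum of the times needed to join $x$ to $y$ by an absolutely continuous curve with $\dot\gamma=\sum a_jX_j(\gamma)$ and $\max_j|a_j|\le1$. It induces the Euclidean topology and its balls are connected. We write $|E|$ for Lebesgue measure.

Let $\Phi(x,\alpha)$ be the time one flow of $X_\alpha$ from $x$, so that $t\mapsto\Phi(x,t\alpha)$ is an integral curve of $X_\alpha$. We call
\[
[x;\alpha]=\{\Phi(x,t\alpha):0\le t\le1\}
\]
a \emph{segment}. If $u$ is $\cX$-convex on $\Omega$ and $[x;\alpha]\subset\Omega$, then
\begin{equation}\label{seg}
u\le\max\{u(x),u(\Phi(x,\alpha))\}\quad\text{on }[x;\alpha].
\end{equation}
By Chow's theorem, two points of a connected open set are joined by a finite chain of segments lying in that set. We will use the following result.

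\begin{The}[{\cite[Theorem 1.1]{MS}}]\label{T:MS}
Let $\Omega\subset\R^n$ be open and let $K\subset\Omega$ be compact. There are $C,R>0$ such that each $\cX$-convex function on $\Omega$ that is locally bounded from above satisfies \eqref{est1} and \eqref{est2}, with ordinary integrals, for $x\in K$, $0<r<R$ and $y,z\in B_{x,r}$. In particular, such a function is locally Lipschitz with respect to $d$.
\end{The}

The next lemma is well known and goes back to Derridj \cite{De} for hypersurfaces.

\begin{Lem}\label{L:tang}
Let $M\subset\R^n$ be a smooth submanifold of dimension $k<n$. The set $T$ of points of $M$ at which all the $X_j$ are tangent to $M$ is negligible in $M$. If $k=0$, it is empty.
\end{Lem}

\begin{proof}
The case $k=0$ follows directly from the H\"ormander condition. Otherwise choose local coordinates in which $M=\R^k\times\{0\}$. Suppose that two vector fields are tangent to $M$ at almost every point of $T$. At density points of $T$ their normal components vanish, together with their derivatives along $M$. Hence their commutator is tangent to $M$ at these points. By induction all iterated commutators are tangent to $M$ at almost every point of $T$. The H\"ormander condition forces $T$ to be negligible.
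\end{proof}

\section{Broken flows and their reflections}\label{S:broken}

For $a=(\alpha_1,\ldots,\alpha_n)\in(\R^m)^n$ and $\sigma\in\{-1,1\}^n$, we define
\[
\Psi_\sigma(x,a)=x_n,\qquad\text{where }x_0=x,\quad x_i=\Phi(x_{i-1},\sigma_i\alpha_i).
\]
Let $A_\ep=\{a:|\alpha_i|<\ep\text{ for all }i\}$. Given a compact subset $E$ of an open set $O$, we say that $\ep$ is \emph{small for} $(E,O)$ if all the segments in this definition lie in $O$ whenever $a\in A_\ep$ and $x$ is in some fixed neighbourhood of $E$. Such an $\ep>0$ always exists.

If $O\subset\Omega$ and $u$ is $\cX$-convex on $\Omega$, then $u(x_{i-1})$ is at most the larger of the two values $u(\Phi(x_{i-1},\pm\alpha_i))$. Applying this $n$ times, we get
\begin{equation}\label{refl}
u(x)\le\max_\sigma u(\Psi_\sigma(x,a))\qquad\text{for $a\in A_\ep$ and $x$ near $E$.}
\end{equation}

\begin{Lem}\label{L:subm}
Let $\ep$ be small for $(\{x\},O)$. The set of $a\in A_\ep$ at which all the maps $\Psi_\sigma(x,\cdot)$ are submersions is open and has full measure.
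\end{Lem}

\begin{proof}
Openness is clear, and by symmetry we may take $\sigma=(1,\ldots,1)$. Write $\alpha_i=t_i\omega_i$ with $\omega_i\in S^{m-1}$ and $0<t_i<\ep$. For fixed $\omega_1,\ldots,\omega_k$, set $f_k(t_1,\ldots,t_k)=x_k$. We claim that for $k\le n$ and almost every $(\omega_1,t_1,\ldots,\omega_k,t_k)$, the differential of $f_k$ at $t=(t_1,\ldots,t_k)$ is injective. The case $k=n$ proves the lemma.

The claim is trivial for $k=0$. Assume it for some $k<n$. We apply Lemma~\ref{L:tang} locally, on the open set where $f_k$ is an immersion. It shows that for almost every choice of the parameters, some $X_j(x_k)$ lies outside the image of $df_k(t)$. Then $X_{\omega_{k+1}}(x_k)$ lies outside this image for almost every $\omega_{k+1}$. For every $t_{k+1}$, the image of $df_{k+1}$ is obtained by applying the differential of a flow to
\[
\operatorname{Im}df_k(t)+\R X_{\omega_{k+1}}(x_k).
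\]
It therefore has dimension $k+1$, and Fubini's theorem completes the induction.
\end{proof}

\begin{Cor}\label{C:resid}
Let $E$ be a residual subset of an open set $O$, let $x\in O$ and let $\ep$ be small for $(\{x\},O)$. There is $a\in A_\ep$ such that $\Psi_\sigma(x,a)\in E$ for all $\sigma$.
\end{Cor}

\begin{proof}
On the open set of Lemma~\ref{L:subm} the maps $\Psi_\sigma(x,\cdot)$ are continuous and open. The preimages of $O\sm E$ are thus meagre there, and Baire's theorem applies.
\end{proof}

\section{Boundedness on one large set implies local boundedness}\label{S:bound}

In this section $u:\Omega\to\R$ is $\cX$-convex. We denote by $\cR(u)$ the open set of points having a neighbourhood on which $u$ is bounded above.

\begin{Pro}\label{P:seed}
Suppose that $u\le c$ on a set $E\subset\Omega$ that is either measurable with $|E|>0$, or nonmeagre with the Baire property. Then $\cR(u)\ne\emptyset$.
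\end{Pro}

\begin{proof}
In the second case $E$ is residual in some nonempty open set $O\subset\Omega$. Corollary~\ref{C:resid} and \eqref{refl} give $u\le c$ on $O$.

In the first case we may assume that $E$ is compact. Choose an open set $E'\supset E$ with $|E'\sm E|<2^{-n-1}|E|$. Take $\ep$ small for $(E,\Omega)$, and so small that for $a\in A_\ep$ the diffeomorphisms $\Psi_\sigma(\cdot,a)$ send $E$ into $E'$ and have Jacobian at least $1/2$ on $E$. Then
\[
|\{x\in E:\Psi_\sigma(x,a)\notin E\}|\le2|E'\sm E|<2^{-n}|E|
\]
for all $\sigma$ and all $a\in A_\ep$. By Fubini's theorem there is $\bar x\in E$ for which
\[
T=\{a\in A_\ep:\Psi_\sigma(\bar x,a)\in E\text{ for all }\sigma\}
\]
has positive measure. By Lemma~\ref{L:subm}, $T$ has a density point $\bar a\in A_\ep$ at which all the $\Psi_\sigma(\bar x,\cdot)$ are submersions. The implicit function theorem gives smooth maps $h_\sigma$, defined near $(\bar x,\bar a)$, with
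\[
h_\sigma(\bar x,a)=a,\qquad\Psi_\sigma(x,h_\sigma(x,a))=\Psi_\sigma(\bar x,a).
\]
Fix a small closed ball $A\subset A_\ep$ centred at $\bar a$ with $|A\sm T|<2^{-n}|A|$. As $x\to\bar x$, the maps $h_\sigma(x,\cdot)$ tend to the identity in $C^1(A)$. Hence, for all $x$ near $\bar x$ and all $\sigma$,
\[
|A\sm h_\sigma(x,A\cap T)|<2^{-n}|A|.
\]
The $2^n$ sets $h_\sigma(x,A\cap T)$ therefore have a common point $a\in A$. For this point $\Psi_\sigma(x,a)\in E$ for all $\sigma$, and \eqref{refl} gives $u(x)\le c$. Thus $\bar x\in\cR(u)$.
\end{proof}

\begin{Lem}\label{L:dense}
If $O\subset\Omega$ is open and $\cR(u)\cap O$ is dense in $O$, then $O\subset\cR(u)$.
\end{Lem}

\begin{proof}
Given $x\in O$, Corollary~\ref{C:resid} provides $a$ with $\Psi_\sigma(x,a)\in\cR(u)$ for all $\sigma$. The values $u(\Psi_\sigma(y,a))$ are then bounded above for $y$ near $x$, and so is $u(y)$ by \eqref{refl}.
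\end{proof}

\begin{Def}
A vector $\alpha\in\R^m$ is \emph{anchored} at $p\in\Omega$ if there are a neighbourhood $W$ of $p$ and a smooth map $\beta:W\to\R^m$ such that $\beta(p)=\alpha$, the segments $[y;\beta(y)]$ with $y\in W$ lie in $\Omega$, and
\[
\sup_{y\in W}u\big(\Phi(y,\beta(y))\big)<+\infty.
\]
\end{Def}

\begin{Pro}\label{P:anch}
Let $O\subset\Omega$ be open. If the anchored vectors span $\R^m$ at each point of $O$, then $O\subset\cR(u)$.
\end{Pro}

\begin{proof}
Let $O'\subset O$ be open and nonempty. For $k=0,\ldots,n$ we construct a $k$-dimensional submanifold $M_k\subset O'$ on which $u$ is bounded above. Since $M_n$ is open, Lemma~\ref{L:dense} then gives the conclusion.

Let $M_0$ be a point, and suppose that $M_k$ is given with $k<n$. By Lemma~\ref{L:tang} and the hypothesis, there are $p\in M_k$ and a vector $\alpha$ anchored at $p$ with $X_\alpha(p)\notin T_pM_k$. Let $W$ and $\beta$ be as in the definition. The map
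\[
(y,t)\mapsto\Phi(y,t\beta(y)),\qquad y\in M_k\cap W,
\]
is an immersion at $(p,0)$, hence also at $(p,t_0)$ for small $t_0>0$. It maps a small neighbourhood of $(p,t_0)$ onto a submanifold $M_{k+1}\subset O'$. By \eqref{seg}, $u$ is bounded above on $M_{k+1}$.
\end{proof}

\begin{The}\label{T:prop}
If $\Omega$ is connected and $\cR(u)\neq\emptyset$, then $\cR(u)=\Omega$.
\end{The}

\begin{proof}
Let $O$ be the set of $p\in\Omega$ for which some $\alpha$ satisfies $[p;\alpha]\subset\Omega$ and $\Phi(p,\alpha)\in\cR(u)$. This set is open. For $p\in O$ such vectors $\alpha$ form a nonempty open set, and each of them is anchored at $p$, with $\beta$ constant. Proposition~\ref{P:anch} gives $O\subset\cR(u)$. So a segment in $\Omega$ with one end in $\cR(u)$ has its other end in $\cR(u)$, and Chow's theorem concludes the proof.
\end{proof}

\section{Corank one and generic vector fields}\label{S:corank}

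We first prove the positive part of Theorem~\ref{T:corank}.

\begin{proof}[Proof of Theorem~\ref{T:corank}(i)]
Let $u$ be $\cX$-convex and let $D_p=\spn\{X_j(p)\}$. By Proposition~\ref{P:anch} and Theorems~\ref{T:prop} and~\ref{T:MS}, it is enough to find a nonempty open set at whose points the anchored vectors span $\R^m$.

Suppose first that $\dim D_p=n$ somewhere in $\Omega$, hence on an open set. At such a point $\Phi(p,\cdot)$ is a submersion at every small $\alpha$. We can then solve $\Phi(y,\beta(y))=\Phi(p,\alpha)$ smoothly for $y$ near $p$, with $\beta(p)=\alpha$. Thus all small vectors are anchored.

Otherwise $D$ is the kernel of a nonvanishing smooth $1$-form $\theta$ on some open set. By the H\"ormander condition, some $\theta([X_i,X_j])$ does not vanish on a smaller open set. Let $p$ belong to this set. The vectors $\omega$ such that $\theta([X_\omega,X_\eta])(p)\ne0$ for some $\eta$ form the complement of a proper subspace, so they span $\R^m$. We show that $\alpha=\ep\omega$ is anchored at $p$ for such $\omega$ and small $\ep>0$.

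Put $q=\Phi(p,\alpha)$ and let $\varphi_t$ be the flow of $X_\alpha$. The derivative of $\Phi(p,\cdot)$ at $\alpha$ in the direction $\eta$ is
\[
\int_0^1\big((\varphi_t)_*X_\eta\big)(q)\,dt=X_\eta(q)-\frac\ep2[X_\omega,X_\eta](q)+O(\ep^2).
\]
For small $\ep$, the image of the differential of $\Phi(p,\cdot)$ at $\alpha$ therefore has dimension at least $n-1$ and is not contained in $D_q$. So it spans $\R^n$ together with a suitable $X_\zeta(q)$. The implicit function theorem gives smooth maps $\beta$ and $\tau$ near $p$ such that
\[
\Phi(y,\beta(y))=\Phi(q,\tau(y)\zeta),\qquad\beta(p)=\alpha,\quad\tau(p)=0.
\]
For $y$ near $p$ these points lie on a fixed segment in $\Omega$, where $u$ is bounded above by \eqref{seg}. Hence $\alpha$ is anchored.

Finally, the H\"ormander condition gives $\dim D_p\ge1$ everywhere. If $n\ge2$, it also excludes $\dim D_p=1$ on a whole open set, because line fields are involutive. So the rank condition holds when $n\le3$.
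\end{proof}

For the rest of this section we assume the hypotheses of Theorem~\ref{T:corank}(ii). Take a small Euclidean ball $\Omega$ centred at $x_0$. Let $\cY$ be the separable Fr\'echet space of $m$-tuples of smooth vector fields supported in $\overline\Omega$. If $\Omega$ is small enough, there is an open neighbourhood $\cU$ of $0$ in $\cY$ such that, for $Y\in\cU$, the fields $X_j^Y=X_j+Y_j$ satisfy the H\"ormander condition and
\begin{equation}\label{mono}
\langle X^Y_\alpha(x),X_\alpha(x_0)\rangle>0\qquad\text{for }x\in\overline\Omega,\ \alpha\ne0.
\end{equation}

For fixed $Y\in\cU$, a \emph{line} is a maximal integral curve in $\Omega$ of some $X_\alpha^Y$ with $|\alpha|=1$. By \eqref{mono}, lines are injectively parametrized and the $X_j^Y$ are pointwise independent. Consequently two distinct lines have nonparallel tangents at each common point. The parameter of a line is unique up to sign and translation.

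\begin{Def}
Let $S\subset\Omega$, let $B$ be a finite set of lines, and let $r_B(p)$ be the number of lines of $B$ through $p$. We set
\[
e_p(B,S)=\begin{cases}r_B(p)&\text{if }p\in S,\\ \max\{r_B(p)-1,0\}&\text{if }p\notin S,\end{cases}
\qquad e(B,S)=\sum_{p\in\Omega}e_p(B,S).
\]
The set $S$ is \emph{sparse} if $e(B,S)\le2\,\#B$ for every finite set $B$ of lines none of which is contained in $S$.
\end{Def}

\begin{Pro}\label{P:generic}
For $Y$ in a residual subset of $\cU$, the set $Q=\Omega\cap\Q^n$ is sparse.
\end{Pro}

\begin{proof}
Suppose that $Q$ is not sparse for $Y$. Then there are a finite set of lines $B$ and a finite set $P\subset\Omega$ with
\[
e:=\sum_{p\in P}e_p(B,Q)>2L,\qquad L=\#B.
\]
Choose them with $\#B+\#P$ minimal. Then $e_p(B,Q)\ge1$ for all $p\in P$. Moreover each line of $B$ contains at least two points of $P$, since otherwise deleting it would lower $e$ by at most one. Put $N=\#(P\sm Q)$ and $I=\sum_{p\in P}r_B(p)$. We have $I=e+N$ and $N\le e$.

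The \emph{type} of this configuration consists of the points of $P\cap Q$, labels for the other $N$ points, and the ordered list $p_{\ell,1},p_{\ell,2},\ldots$ of the points on each line $\ell$. There are countably many types, so we may fix one. A configuration of this type is described by a parameter
\[
z\in\Omega^N\times(S^{m-1})^L\times(0,\infty)^{I-L},
\]
which records the $N$ free points, the directions $\alpha_\ell$, and the times $\tau_{\ell,i}$ between consecutive points. With $\Phi^Y$ denoting the perturbed flow, it solves
\[
F(Y,z):=\big(\Phi^Y(p_{\ell,i},\tau_{\ell,i}\alpha_\ell)-p_{\ell,i+1}\big)_{\ell,i}=0.
\]
We consider $F$ on the open set where all these arcs stay in $\Omega$. There are $\kappa=nN+(m-1)L+I-L$ parameters and $\nu=n(I-L)$ equations. Since $n\ge m+2$,
\begin{align*}
\kappa-\nu&=N+(n+m-2)L-(n-1)e\\
&\le(n+m-2)L-(n-2)e<(m+2-n)L\le0.
\end{align*}
Let $Z$ be the set of zeros $(Y,z)$ of $F$ whose $L$ lines are distinct. We must show that the projection of $Z$ to $\cU$ is meagre.

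Fix $(Y_0,z_0)\in Z$. Any two of its $I-L$ arcs meet in a finite set. So each arc $\gamma:[0,\tau]\to\Omega$, of direction $\alpha$, has an interior point with a neighbourhood in $\Omega$ that misses the other arcs. Let $\xi$ be a vector field supported in this neighbourhood, and vary $Y_j$ in the direction $\alpha_j\xi$. Only the component of $F$ corresponding to $\gamma$ changes. Its derivative is
\[
\int_0^\tau d\varphi_{\tau-t}\big(\xi(\gamma(t))\big)\,dt,
\]
where $\varphi$ is the flow of $X^{Y_0}_\alpha$. Taking for $\xi$ bump functions with small support times constant vectors, we see that these derivatives span $\R^n$. Hence there is a $\nu$-dimensional subspace $W\subset\cY$ along which the partial differential $\partial_WF(Y_0,z_0)$ is invertible.

It remains invertible on a product $\cU'\times C'$ of open neighbourhoods of $Y_0$ and $z_0$. Let $C\subset C'$ be a compact neighbourhood of $z_0$. The set
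\[
\mathcal A=\{Y\in\cU':F(Y,z)=0\text{ for some }z\in C\}
\]
is closed in $\cU'$. For each $Y\in\cU'$, the set
\[
\{(w,z)\in W\times C':\ Y+w\in\cU',\ F(Y+w,z)=0\}
\]
is a smooth manifold of dimension $\kappa<\nu$, so its projection to $W$ is negligible. Thus $Y+w\notin\mathcal A$ for some arbitrarily small $w$, and $\mathcal A$ is nowhere dense. Since $Z$ is a separable metrizable space, countably many of the neighbourhoods $\cU'\times C$ cover it. This proves the proposition.
\end{proof}

\begin{Pro}\label{P:ext}
If $Q$ is sparse, every function $f:Q\to\R$ extends to a function on $\Omega$ that is convex along all lines.
\end{Pro}

\begin{proof}
Consider the pairs $(S,u)$ such that $S\supset Q$ is sparse, $u:S\to\R$ extends $f$, and $u$ is convex along each line contained in $S$. The pair $(Q,f)$ is one of them, because $Q$ contains no line.

We order the pairs by extension. The union of a chain of sparse sets is sparse, since each finite partial sum of $e(B,S)$ is attained by a member of the chain. A line meeting a sparse set in three points is contained in it, so a line contained in the union is contained in a member of the chain. Zorn's lemma therefore gives a maximal pair $(S,u)$. Suppose that $S\ne\Omega$, and fix a line $\ell_0\not\subset S$.

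\emph{Enlarging $S$.} Among the finite sets $B\ni\ell_0$ of lines not contained in $S$, choose one that minimizes the nonnegative integer $2\,\#B-e(B,S)$. Let $S'=S\cup\bigcup_{\ell\in B}\ell$. For each finite set of lines $B'$ disjoint from $B$, one checks point by point that
\[
e(B\cup B',S)=e(B,S)+e(B',S').
\]
If no line of $B'$ is contained in $S$, minimality gives $e(B',S')\le2\,\#B'$. Hence $S'$ is sparse, and each line contained in $S'$ either lies in $S$ or belongs to $B$.

\emph{Extending $u$.} The set $P=\{p:e_p(B,S)>0\}$ is finite. It contains all points where a line of $B$ meets $S$ or another line of $B$. It is enough to define $u$ on $P\sm S$ so that it is convex on $\ell\cap P$ for each $\ell\in B$. Indeed, we can then extend it to each $\ell$ as a piecewise affine convex function.

The requirement is a finite system of inequalities $\int u\,d\mu'\ge0$. Here
\[
\mu'=\vartheta\delta_p+(1-\vartheta)\delta_{p'}-\delta_q,\qquad0<\vartheta<1,
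\]
where $p,q,p'\in\ell\cap P$ are distinct and the parameter of $q$ is the corresponding convex combination of those of $p$ and $p'$. If the system has no solution, Farkas' lemma gives a nonnegative combination $\mu$ of these measures that vanishes on $P\sm S$ and satisfies $\int_Su\,d\mu<0$.

Write $\mu=\sum_{\ell\in B^*}\mu_\ell$, where $B^*\subset B$ consists of the lines that occur with a positive coefficient. Each $\mu_\ell$ has positive mass at the first and at the last point of $\ell$ occurring in it. Let $I_+(p)$ and $I_-(p)$ count the lines for which $\mu_\ell(\{p\})$ is positive and negative, respectively. Then $\sum_pI_+(p)\ge2\,\#B^*$.

If $p\notin S$ and $I_+(p)>0$, then $\mu(\{p\})=0$ forces $I_-(p)>0$. Thus $e_p(B^*,S)\ge I_+(p)$ for all $p\notin S$. For $p\in S$ we have $e_p(B^*,S)\ge I_+(p)+I_-(p)$. By sparseness,
\[
2\,\#B^*\ge e(B^*,S)\ge2\,\#B^*+\sum_{p\in S}I_-(p).
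\]
It follows that $\mu\ge0$. Since $\mu$ has total mass zero, $\mu=0$, which contradicts $\int_Su\,d\mu<0$.

So $u$ extends to $S'$, against maximality. We conclude that $S=\Omega$.
\end{proof}

Propositions~\ref{P:generic} and~\ref{P:ext} prove Theorem~\ref{T:corank}(ii).

\begin{Rem}
If $f$ is unbounded above on every ball, its extension is nowhere locally bounded above. It is nonmeasurable by Proposition~\ref{P:seed}. The theorem applies for all $2\le m\le n-2$, starting for instance from
\[
X_2=\partial_2+\sum_{j>m}x_1^{j-m}\partial_j,\qquad X_i=\partial_i\quad(i\ne2,\ i\le m).
\]
It also applies to every Carnot group with $\dim[\fg,\fg]\ge2$. In particular, the step two theorem of \cite{Ri,SY} does not extend to H\"ormander vector fields of step two.
\end{Rem}

\section{Derivations and rational points in Carnot groups}\label{S:carnot}

We identify a Carnot group with its Lie algebra through the exponential map. The product $p\cdot q$ is then given by the Baker-Campbell-Hausdorff formula, which has rational coefficients. Elements of the Lie algebra also act as left invariant vector fields. A function is h-convex if $t\mapsto u(p\cdot tV)$ is convex on each interval where it is defined, for all $p$ and all $V$ in the first layer.

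\begin{Pro}\label{P:wild}
If \eqref{star} fails for some $k$, there is a discontinuous h-affine function on $\G$.
\end{Pro}

\begin{proof}
Choose a nonzero linear form $\lambda$ on $\fg$ that vanishes on the right side of \eqref{star} and on all layers other than $V_{k+2}$. Then
\begin{equation}\label{lam}
\lambda(V_1\oplus V_2)=0,\qquad\lambda(\ad_V^2\fg)=0\quad\text{for all }V\in V_1.
\end{equation}
Fix a basis of $\fg$ adapted to the layers. Let $\mathbb K$ be the countable field generated by its structure constants, and let $\tau\in\R$ be transcendental over $\mathbb K$. Complete $\tau$ to a transcendence basis of $\R$ over $\mathbb K$. The partial derivative with respect to $\tau$ extends to a derivation $D:\R\to\R$, that is, an additive map satisfying the Leibniz rule. We have $D|_{\mathbb K}=0$ and $D\tau=1$.

Let $D$ act on $\fg$ coordinatewise, so that it preserves the layers. Define
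\[
J(p)=\frac{d}{d\ep}\Big|_{\ep=0}p^{-1}\cdot(p+\ep Dp)=\sum_{j\ge0}\frac{(-\ad_p)^j}{(j+1)!}\,Dp,
\qquad u=\lambda\circ J.
\]
The group law is polynomial with coefficients in $\mathbb K$. The Leibniz rule thus gives
\[
D(p\cdot q)=\frac{d}{d\ep}\Big|_{\ep=0}(p+\ep Dp)\cdot(q+\ep Dq),
\]
and hence $J(p\cdot q)=\Ad_{q^{-1}}J(p)+J(q)$. For $V\in V_1$ we have $D(tV)=(Dt)V+tDV$ with $DV\in V_1$. Therefore $J(tV)\in V_1+V_2+\ad_V^2\fg$. By \eqref{lam},
\[
u(p\cdot tV)=\lambda\big(e^{-t\ad_V}J(p)\big)=u(p)-t\,\lambda([V,J(p)]).
\]
So $u$ is h-affine. It vanishes on the dense set of points with rational coordinates. On the other hand, if $W$ is a basis vector with $\lambda(W)\ne0$, then $u(\tau W)=\lambda(W)\ne0$.
\end{proof}

For the converse we first show that an h-convex function is always regular on rational points.

\begin{Lem}\label{L:rat}
Let $\fh$ be a finite dimensional stratified Lie algebra over $\Q$ with first layer $F$. Let $H=\R\otimes_\Q\fh$ be the associated Carnot group, let $O\subset H$ be open, and let $w:O\cap\fh\to\R$. Assume that, for all $p\in\fh$ and $V\in F$, the function $t\mapsto w(p\cdot tV)$ is convex on the rational points of each real interval on which $p\cdot tV\in O$. Then $w$ extends to a continuous h-convex function on $O$.
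\end{Lem}

\begin{proof}
Let $E_1,\ldots,E_l$ be a basis of $F$. In this proof $d$ is the distance on $H$ defined by this basis, and $\bar B(x,r)$ denotes its closed balls. Fix an integer $b\ge2$, and let $\Gamma_k$ be the subgroup generated by the elements $b^{-k}E_i$.

By Mal'cev's theory \cite[Chapter II]{Ra}, a finitely generated subgroup of $\fh$ is discrete in $H$, and it is cocompact if no proper connected subgroup contains it. So $\Gamma_0\subset\Gamma_1\subset\cdots$ are cocompact lattices. They are dilates of one another, and their union $\Gamma^{(b)}$ is dense.

\emph{Step 1: $w$ is locally bounded above on $\Gamma^{(b)}$.} Since $\Gamma_0$ has finite index in $\Gamma_1$, it contains a normal subgroup of $\Gamma_1$ of finite index $M$. Thus $xg^Mx^{-1}\in\Gamma_0$ for all $x,g\in\Gamma_1$. There is also an integer $L$ such that each $x\in\Gamma_1$ can be written as
\[
x=\gamma g_1\cdots g_j,\qquad\gamma\in\Gamma_0,\quad j\le L,\quad g_1,\ldots,g_j\in\{\pm E_i/b\}.
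\]
We claim that $w(x)\le\max\{w(y):y\in\Gamma_0\cap\bar B(x,jM)\}$ whenever this ball lies in $O$.

This is trivial for $j=0$. For $j\ge1$ write $x=x'g_j$. The point $x$ lies on the segment from $x'$ to
\[
x''=x'g_j^M=(x'g_j^Mx'^{-1})\,x',
\]
and this segment is contained in $\bar B(x,M)$. Both $x'$ and $x''$ belong to $\Gamma_0g_1\cdots g_{j-1}$. Convexity and induction on $j$ prove the claim.

After a dilation, the claim bounds $w(x)$, for $x\in\Gamma_{k+1}$, by the maximum of $w$ on $\Gamma_k\cap\bar B(x,LMb^{-k})$. Suppose that $\bar B(x_0,3r)\subset O$, and choose $k_0$ with $2LMb^{-k_0}\le r$. Iterating and summing the radii, we bound $w$ on $\Gamma^{(b)}\cap\bar B(x_0,2r)$ by its maximum $c$ on the finite set $\Gamma_{k_0}\cap\bar B(x_0,3r)$.

\emph{Step 2: $w$ is locally Lipschitz on $\Gamma^{(b)}$.} Set $v=c+1-w$, so that $v\ge1$ on $\Gamma^{(b)}\cap\bar B(x_0,2r)$. Take $k$ so large that $j=\lfloor rb^k\rfloor\ge2$. Let $x\in\Gamma_k\cap\bar B(x_0,r)$ and $g=\pm b^{-k}E_i$. Concavity of $v$ between $x$ and $xg^j$ gives $v(xg)\ge(1-1/j)v(x)$. Hence
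\[
\log v(x)-\log v(xg)\le\frac{4}{rb^k}.
\]
By the \v Svarc-Milnor lemma \cite[Proposition I.8.19]{BH} and discreteness, the word length of $\gamma\in\Gamma_0$ is at most $C_0\,d(0,\gamma)$ for some constant $C_0$. So any $x,y\in\Gamma_k$ are joined by at most $C_0b^kd(x,y)$ steps of the above form, and these stay within distance $C_0d(x,y)$ of $x$. It follows that
\[
|\log v(x)-\log v(y)|\le\frac{4C_0}{r}\,d(x,y)
\]
for all $x,y\in\Gamma^{(b)}$ in a neighbourhood of $x_0$. Thus the restriction of $w$ to $O\cap\Gamma^{(b)}$ has a continuous extension $w_b$ to $O$.

\emph{Step 3: conclusion.} Since $\Gamma^{(b)}\subset\Gamma^{(bb')}$ are dense, all the functions $w_b$ coincide. The union of the groups $\Gamma^{(b)}$ is the group generated by the $tE_i$ with $t\in\Q$, and this group is $\fh$. Indeed, the iterated group commutator of $tE_{i_1},E_{i_2},\ldots,E_{i_k}$ equals $t$ times the corresponding Lie bracket, modulo higher layers. These brackets span the $k$-th layer, so we can argue by induction on the layers. Therefore $w_2$ extends $w$. It is h-convex by continuity and the density of rational $p$, $V$ and $t$.
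\end{proof}

\begin{The}\label{T:cont}
If \eqref{star} holds for all $k\ge1$, every h-convex function $u$ on an open set $\Omega\subset\G$ is continuous.
\end{The}

\begin{proof}
\emph{Step 1: the lift.} Regard $\fg$ as a Lie algebra over $\Q$ and set
\[
\hat\fg=\R\otimes_\Q\fg=\hat V_1\oplus\cdots\oplus\hat V_s,\qquad\hat V_k=\R\otimes_\Q V_k.
\]
With scalars acting on the first factor, this is a real nilpotent Lie algebra generated by $\hat V_1$. It is also a group under the Baker-Campbell-Hausdorff product. The maps
\[
\pi:\hat\fg\to\fg,\quad\pi(a\otimes x)=ax,\qquad\text{and}\qquad x\mapsto1\otimes x
\]
are group homomorphisms, and $\pi$ is a homomorphism of real Lie algebras. Put $\hat\Omega=\pi^{-1}(\Omega)$.

A finite dimensional $\Q$-subspace $F\subset V_1$ generates a finite dimensional stratified $\Q$-subalgebra $\fh_F\subset\fg$. The Carnot groups $H_F=\R\otimes_\Q\fh_F$ form a directed family with union $\hat\fg$. We apply Lemma~\ref{L:rat} to $w(1\otimes x)=u(x)$ on each $H_F\cap\hat\Omega$. By density the extensions are compatible. They define $U:\hat\Omega\to\R$, which is continuous and h-convex on each $H_F\cap\hat\Omega$ and satisfies $U(1\otimes x)=u(x)$. Let
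\[
\fn=\{W\in\ker\pi:\ U(p\cdot tW)=U(p)\text{ for all }p\in\hat\Omega,\ t\in\R\}.
\]
We will prove that $\fn=\ker\pi$.

To compute with derivatives, take smooth nonnegative mollifiers $\rho_\ep$ on $H_F$ and set
\[
U_\ep(p)=\int_{H_F}\rho_\ep(q)\,U(q^{-1}\cdot p)\,dq.
\]
This function is smooth and h-convex on the open set of $p\in H_F$ such that $q^{-1}\cdot p\in\hat\Omega$ for all $q\in\operatorname{supp}\rho_\ep$. That set is invariant under right translations by $H_F\cap\ker\pi$, and $U_\ep\to U$ pointwise. Hence $W\in\ker\pi$ belongs to $\fn$ if and only if $WU_\ep=0$ for all sufficiently large $F$ and all $\ep$. In particular $\fn$ is a real Lie subalgebra. Below, $F$ is always so large that $H_F$ contains the vectors under consideration.

\emph{Step 2: a filtration of $\ker\pi$.} For $t\in\R$ define a real linear map on $\hat\fg$ by
\[
\Delta_t(a\otimes x)=ta\otimes x-a\otimes tx.
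\]
These maps commute and preserve the layers. They satisfy $\pi\Delta_t=0$ and
\[
\Delta_t[p,q]=[\Delta_tp,q]=[p,\Delta_tq].
\]
For $j\ge1$ let $N_{j,k}$ be the real span of all the spaces $\Delta_{t_1}\cdots\Delta_{t_j}\hat V_k$, and let $N_j=\bigoplus_kN_{j,k}$. Then $N_{j+1,k}\subset N_{j,k}$ and $[N_i,N_j]\subset N_{i+j}$. The identity $a\otimes x=\Delta_a(1\otimes x)+1\otimes ax$ shows that $N_1=\ker\pi$.

\emph{Step 3: $N_{1,1}$, $N_{1,2}$ and $N_s$ lie in $\fn$.} The space $N_{1,1}$ is spanned by the vectors $W=t\otimes V-1\otimes tV$ with $V\in V_1$. For $x\in\Omega$ we claim that
\begin{equation}\label{plane}
U\big((1\otimes x)\cdot(a\otimes V+b\otimes tV)\big)=u\big(x\cdot(a+bt)V\big)
\end{equation}
on the open set of $(a,b)\in\R^2$ where the right side is defined. The two sides agree for rational $a$ and $b$. Both are continuous in $(a,b)$, the right side because a convex function on an open interval is continuous. This proves \eqref{plane}.

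Taking $(a,b)$ proportional to $(t,-1)$, we see that $U$ is constant on $(1\otimes x)\cdot\R W$. The points $1\otimes x$ with $x\in\fh_F$ are dense in $H_F$, so $W\in\fn$. Thus $N_{1,1}\subset\fn$.

Now let $W\in N_{1,1}$ and $X\in\hat V_1$. Since $WU_\ep=0$, h-convexity gives
\[
0\le(X+tW)^2U_\ep=X^2U_\ep+t\,WXU_\ep\qquad\text{for all }t\in\R.
\]
Hence $WXU_\ep=0$ and $[X,W]\in\fn$. These brackets span $N_{1,2}$, so $N_{1,2}\subset\fn$.

Finally, $N_{k,k}$ is spanned by iterated brackets of $k$ elements of $N_{1,1}$, so it lies in the subalgebra $\fn$. As $N_{s,k}\subset N_{k,k}$ for $k\le s$, we get $N_s\subset\fn$.

\emph{Step 4: if $j\ge1$ and $N_{j+1}\subset\fn$, then $N_j\subset\fn$.} By Step~3, $N_{j,1}$ and $N_{j,2}$ lie in $\fn$. Assume that $N_{j,k}$ and $N_{j,k+1}$ lie in $\fn$. Take $W\in N_{j,k}$ and $X\in\hat V_1$, and put
\[
Z=[X,[X,W]]=X^2W-2XWX+WX^2.
\]
Since $W$ and $[X,W]$ belong to $\fn$, we have $WU_\ep=0$ and $WXU_\ep=0$. Therefore
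\[
WX^2U_\ep=ZU_\ep,\qquad W^2X^2U_\ep=WZU_\ep=[W,Z]U_\ep=0,
\]
where the last equality holds because $[W,Z]\in N_{2j}\subset N_{j+1}\subset\fn$.

So $t\mapsto(X^2U_\ep)(p\cdot tW)$ is affine. It is defined on all of $\R$, since $W\in\ker\pi$, and it is nonnegative by h-convexity. Hence it is constant. This gives $ZU_\ep=0$, that is, $Z\in\fn$.

By \eqref{star}, each element of $V_{k+2}$ is a finite sum of brackets $[X,[X,Y]]$ with $X\in V_1$ and $Y\in V_k$, since real coefficients can be absorbed in $Y$. The maps $\Delta_t$ commute with every $\ad_X$, so the vectors $Z$ above span $N_{j,k+2}$. Induction on $k$ proves the claim of this step.

\emph{Step 5: conclusion.} Steps 2, 3 and 4 give $\ker\pi=N_1\subset\fn$. Hence
\[
U(p)=U(1\otimes\pi(p))=u(\pi(p))\qquad\text{for all }p\in\hat\Omega.
\]
Choose $F$ containing a real basis of $V_1$. Then $\pi:H_F\to\fg$ is onto and has a real linear right inverse $\varsigma$. Thus $u=U\circ\varsigma$ is continuous.
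\end{proof}

\section{Regularity estimates without a boundedness assumption}\label{S:final}

We now assemble the preceding results.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Part (i) follows from Proposition~\ref{P:seed}, Theorem~\ref{T:prop} and Theorem~\ref{T:MS}.

For (ii), take $C$ and $R$ from Theorem~\ref{T:MS}, reducing $R$ so that $B_{x,2R}\subset\Omega$ for all $x\in K$. If the upper integral is infinite, there is nothing to prove. Otherwise $|u|$ has an integrable majorant on $B_{x,2r}$, so $u$ is bounded above on a measurable subset of this ball with positive measure. The ball lies in one component $\Omega'$ of $\Omega$, and by (i) the function $u$ is continuous on $\Omega'$. We conclude by applying Theorem~\ref{T:MS} to the function that equals $u$ on $\Omega'$ and $0$ on $\Omega\sm\Omega'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:carnot}]
Clearly (a) implies (b). A measurable function is bounded above on some set of positive measure. So, by Theorem~\ref{T:main}(i), the function of Proposition~\ref{P:wild} is not measurable, and (b) implies (c). Theorems~\ref{T:cont} and~\ref{T:MS} show that (c) implies (a).
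\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:step}]
Let $\lambda$ be a linear form on $V_{k+2}$ that vanishes on the right side of \eqref{star}. By polarization, $\lambda([a,[b,Y]])$ is skew in $a,b\in V_1$ for each $Y\in V_k$.

For $k=1$, the form $\lambda([a,[b,c]])$ on $V_1$ is then alternating, and the Jacobi identity shows that it is zero.

For $k=2$, set $f(a,b,c,d)=\lambda([a,[b,[c,d]]])$ on $V_1$. This form is skew in $(a,b)$ and in $(c,d)$, and its cyclic sum over $b,c,d$ vanishes. As for a curvature tensor, it follows that $f(a,b,c,d)=f(c,d,a,b)$. But
\[
2f(a,b,c,d)=\lambda\big([[a,b],[c,d]]\big)=-2f(c,d,a,b),
\]
so $f=0$. Thus \eqref{star} always holds for $k=1,2$, which settles the case $s\le4$.

If $[\fg,\fg]$ is abelian and $k\ge2$, then $[a,[b,Y]]$ is symmetric in $a,b$, and again $\lambda=0$.

Finally, in rank $m$ the right side of \eqref{star} has dimension at most $\binom{m+1}{2}\dim V_k$. For free algebras, Witt's formula gives the following values.
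\[
\begin{array}{c|c|c|c|c}
m&k&\dim V_k&\binom{m+1}{2}\dim V_k&\dim V_{k+2}\\ \hline
4&3&20&200&204\\
3&4&18&108&116\\
2&6&9&27&30
\end{array}
\]
So \eqref{star} fails in these three cases. Since \eqref{star} passes to stratified quotients, it also fails in the free algebras of larger rank or step.
\end{proof}

\end{document}
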